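\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Graph-theoretic characterisation of stable oscillation and chaos in systems of interacting elements with degradation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which interaction graphs permit stable oscillation, and which permit the period-doubling route to chaos, when a prescribed set of species is subject to net degradation. The conditions are necessary and sufficient, apply to every graph, and can be checked in linear time. A negative cycle suffices for stable oscillation except in one explicit family of components, for which we construct a Lyapunov function. A graph which permits one period doubling is universal: the return maps of its systems approximate every smooth family of interval maps. In particular, a strongly connected graph with no positive feedback is universal unless it is a single vertex or a single cycle, although all of its systems are injective.
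\end{abstract}

\section{Introduction}

Models of gene regulation, metabolism and ecosystems often begin with a diagram recording which species acts on which, with what sign, and which species are degraded. One would like to know what behaviour such a diagram allows, whatever the rate functions. For multiple equilibria there is a good answer. Positive cycles are necessary \cite{gouze,soule}, and Banaji and Craciun \cite{BC} gave a general test for injectivity, Condition~($*$) on the DSR graph. They end by asking for a fuller account of how cycle structure relates to complex behaviour. Here we give such an account for interaction graphs, which correspond to the trivial decomposition in \cite{BC}. In particular:
\begin{enumerate}
\item We characterise the graphs which admit a stable periodic orbit.
\item We characterise the graphs which admit period doubling, and show that all of them admit arbitrary one-dimensional dynamics, including chaos.
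\end{enumerate}

Two strands of earlier work restrict the dynamics. The first concerns the rule of Thomas \cite{thomas81} that stable oscillation needs a negative cycle. It follows for strongly connected graphs from the work of Hirsch \cite{hirsch}, and was developed in \cite{gouze,snoussi,AHS}. The second is the Poincar\'e--Bendixson theory of cyclic feedback systems \cite{MPS,elkhader,WM}. In the opposite direction, long negative cycles can oscillate \cite{HTW}, cooperative systems can contain arbitrary unstable dynamics \cite{smale}, and a cycle with a nonmonotone interaction can be chaotic \cite{gedeon}. To our knowledge, exact conditions have not been published. Degradation is the main difficulty, because some graphs with degradation oscillate even though they admit no Hopf bifurcation.

Several of our tools have precedents. The Lyapunov function in Section~\ref{secobs} adapts a construction of Fiedler and Gedeon \cite{FG}. Building maps from shears near a periodic orbit is in the spirit of \cite{turaev}, and producing chaos by kicking a limit cycle is in the spirit of \cite{WY}. Passing behaviour from small networks to large ones by means of fast variables is a standard method \cite{inherit}.

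\subsection{Summary of the results}

{\bf Quiet components and rings.} Two kinds of strongly connected graph have restricted dynamics. A \emph{quiet} graph has no negative cycle, or consists of a damped negative 2-cycle with a particular kind of tail. A \emph{ring} is essentially a single negative cycle. We show that every other strongly connected graph is universal. The only further source of universality is a ring which drives another negative cycle.

{\bf The key idea: computing with signs.} Near a periodic orbit, a deviation can be described by the time shift of each coordinate. Perturbations which respect the graph can copy the shift of one species to another. They can also add to one shift a monotone function of the difference of two others. Which operations are available depends on the signs of the velocities at one instant. So a single suitable periodic orbit, stable or not, gives universality.

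{\bf Reduction to ten graphs.} We prove universality for ten small graphs, and show that every graph claimed to be universal can be built from one of them.

\subsection{An example: the repressilator}

Write $m_i$ and $p_i$ for the mRNA and protein of gene $i$, and suppose that all species are degraded. The results below give the following.
\begin{enumerate}
\item One self-repressing gene is quiet, and cannot oscillate.
\item The repressilator \cite{elowitz}, a negative cycle on six species, is a ring. It can oscillate stably, but cannot period double. The same holds if some proteins activate their own genes.
\item If one protein instead represses its own gene, the graph is universal. It still has no positive cycle, and so still satisfies Condition~($*$).
\item The unmodified repressilator also becomes universal if it drives a self-repressing reporter gene, with no feedback from the reporter.
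\end{enumerate}

\section{Interaction graphs}

\subsection{Admissible systems}

An {\bf interaction graph} $G$ has vertices $1,\ldots,n$, each either {\bf damped} or {\bf free}. For $j\neq i$ the edge $(j,i)$ is absent, positive ($j\to i$), negative ($j\dashv i$) or unsigned ($j\rightsquigarrow i$). An unsigned edge is regarded as two parallel edges of opposite sign. A {\bf cycle} is simple, directed and of length at least $2$, and its sign is the product of the signs of its edges. A {\bf component} is a strongly connected component.

A $C^\infty$ vector field $f$ on an open rectangular domain in $\R^n$ is {\bf admissible} for $G$ if, throughout the domain:
\begin{itemize}
\item $\partial f_i/\partial x_j$ is zero, positive or negative when $(j,i)$ is respectively absent, positive or negative;
\item $\partial f_i/\partial x_i<0$ when $i$ is damped.
\end{itemize}
The other derivatives are unrestricted. In the systems $\dot x=F(x)-Q(x)$ with outflow studied in \cite{BC}, the free vertices are those with a positive loop in the graph of $F$.

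Replacing $x_i$ by $-x_i$ reverses the signs of the edges at $i$. This is called {\bf switching}. Two signings of a strongly connected digraph differ by switching iff they give each cycle the same sign.

The choice of domain is immaterial:

\begin{lem}\label{extend}
Let $f$ be admissible and let $Y$ be a compact box in its domain. There is an admissible $\tilde f$ on $\R^n$, equal to $f$ on $Y$, such that $\tilde f(x)-Ax$ is bounded for some admissible Hurwitz matrix $A$.
\end{lem}
\begin{proof}
Choose $A$ with the required signs and a large negative diagonal. Let $\kappa(x)=(\kappa_j(x_j))_j$ be smooth, equal to the identity on $Y$, with $0\le\kappa_j'\le1$ and with range in a compact part of the domain. Put $\tilde f(x)=f(\kappa(x))+A(x-\kappa(x))$. Each partial derivative of $\tilde f$ is a convex combination of the corresponding entries of $Df$ and $A$.
\end{proof}

\subsection{Stable orbits, flip orbits and universality}

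A periodic orbit is {\bf stable} if its $n-1$ nontrivial Floquet multipliers lie in the open unit disc. It is a {\bf flip orbit} if, in addition, one of them is simple, negative and larger in modulus than the others. A stable orbit approaching a generic period doubling is a flip orbit.

Let $h:[0,1]\times[-1,1]\to(-1,1)$ be smooth. We say that $G$ {\bf realises} $h$ if, for every $r$ and $\epsilon>0$, there are a smooth family $f_a$ ($a\in[0,1]$) of admissible fields and a transverse section $\Sigma$, with coordinates $(u,w)\in[-1,1]\times[-1,1]^{n-2}$, such that the first return maps $P_a$ send $\Sigma$ into its interior and
\[
\|P_a(u,w)-(h(a,u),0)\|_{C^r}<\epsilon .
\]
The norm is taken in $(a,u,w)$. We call $G$ {\bf universal} if it realises every such $h$. Realising $h=0$ gives a stable periodic orbit, and realising $h=-u/2$ gives a flip orbit.

\subsection{The main results}

A {\bf damped oscillator} is a graph with two damped vertices $x,y$ and $m\geq0$ further vertices $z_1,\ldots,z_m$, each damped or free. If $m=0$, both $(x,y)$ and $(y,x)$ are present, with any signs. If $m\ge1$ then, up to switching, the edges are
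\[
y\to x\to z_1\to y,\qquad z_k\to z_{k+1}\to z_k\quad(1\le k<m),
\]
together with a negative or unsigned edge $(x,y)$.

A strongly connected graph is {\bf quiet} if it has no negative cycle or is a damped oscillator. It is a {\bf ring} if one of the following holds:
\begin{itemize}
\item it has two vertices, at least one of them free, and a negative cycle;
\item it has at least three vertices, no unsigned edge, and a negative cycle through all vertices, and every other edge is the reverse of an edge of this cycle and has the same sign as that edge.
\end{itemize}
Define:

{\bf Condition (O):} Some component is not quiet.

{\bf Condition (U):} Some component is neither quiet nor a ring, or there is a directed path from a ring component to another component containing a negative cycle.

\begin{thm}\label{main}
Let $G$ be any interaction graph.
\begin{enumerate}
\item $G$ admits a stable periodic orbit iff it satisfies Condition~(O).
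\item The following are equivalent: $G$ is universal; $G$ admits a flip orbit; $G$ satisfies Condition~(U).
\end{enumerate}
\end{thm}

The proof is completed in Section~\ref{secgraph}. For strongly connected graphs, the failure of the conditions has stronger consequences.

\begin{thm}\label{tame}
Consider solutions of an admissible system whose forward orbits have compact closure in the domain.
\begin{enumerate}
\item If $G$ is quiet, then for almost every such solution the $\omega$-limit set consists of equilibria. For a damped oscillator this holds for every such solution.
\item If $G$ is a ring, then each such $\omega$-limit set contains an equilibrium or is a periodic orbit.
\end{enumerate}
\end{thm}

The assertion about damped oscillators with $m\ge1$ is the new part of Theorem~\ref{tame}.

\begin{cor}\label{star}
Suppose that $G$ has no positive cycle and no free vertex. Then $G$ admits a stable periodic orbit iff it has a cycle of length at least $3$. It is universal iff some component is neither a single vertex nor a single cycle, or some cycle of length at least $3$ has a directed path to a cycle in another component.
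\end{cor}
\begin{proof}
Here the quiet components are the single vertices and the 2-cycles, and the rings are the longer cycles. A component with at least three vertices but only 2-cycles is neither, and so is universal by Theorem~\ref{main}; thus the condition for oscillation must be read as including such components. That is, Condition~(O) holds iff some component has at least three vertices. Condition~(U) reduces to the stated condition.
\end{proof}

To state the first assertion of Corollary~\ref{star} without ambiguity: \emph{such a graph admits a stable periodic orbit iff some component has at least three vertices.} A cycle of length at least $3$ is sufficient, and the only other such components are the trees of 2-cycles.

For the graphs in Corollary~\ref{star}, the DSR graph of the trivial decomposition has no e-cycles. So Condition~($*$) holds, and all admissible fields are injective \cite{BC}.

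{\bf Remark on chaos.} Choosing $h$ suitably, a universal graph admits a horseshoe, and any finite number of coexisting stable periodic orbits. It also admits strange attractors, by the following theorem \cite{MV,viana}. A family of embeddings of a disc which is sufficiently $C^3$-close to $(u,w)\mapsto(1-au^2,0)$ has, for a set of $a$ of positive measure, a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent. After affine rescaling, $h$ can be taken to equal $1-au^2$ on any given compact set. Thus chaos does not need positive feedback, contrary to a suggestion of Thomas \cite{thomas99}.

{\bf Remark on the hypotheses.} Stable orbits and flip orbits persist under perturbation. So Theorem~\ref{main} is unchanged if the sign conditions are made weak, or if the fields are required to be polynomial on a bounded box.

\section{Obstructions to oscillation and period doubling}\label{secobs}

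\begin{proof}[Proof of Theorem~\ref{tame}]
By Lemma~\ref{extend} we may work on $\R^n$ with a field which differs from an admissible linear one by a bounded function.

If $G$ has no negative cycle, switching makes the system cooperative and irreducible, and the assertion is Hirsch's theorem \cite{hirsch}. For a ring with two vertices it is the Poincar\'e--Bendixson theorem. For a larger ring, ordering and switching make the Jacobian irreducible, with nonnegative entries next to the diagonal, nonpositive entries in positions $(1,n)$ and $(n,1)$, and no other off-diagonal entries. For such strongly 2-cooperative systems the assertion is \cite[Theorem~12]{WM}.

A damped oscillator with $m=0$ is planar with negative divergence. Suppose that an $\omega$-limit set contains a regular point. Successive crossings of a short transversal there give Jordan curves which enclose areas bounded away from zero, and across which the flux tends to zero. This contradicts the divergence theorem.

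Now let $m\ge1$, put $z_0=x$, and write the system as
\[
\dot x=g(x,y),\qquad \dot y=F(x,y,z_1),\qquad \dot z_k=f_k(z_{k-1},z_k,z_{k+1}).
\]
Here and below, the argument $z_{m+1}$ is to be omitted. Let $y^*(x)$ solve $g(x,y^*)=0$, and let $\phi_k(z_k,z_{k+1})$ solve $f_k(\phi_k,z_k,z_{k+1})=0$. These functions are smooth and globally defined, and $\partial_2\phi_k<0$ for $k<m$. Define recursively
\begin{gather*}
P_0(x,z_1)=-F(x,y^*(x),z_1),\qquad W_k(z_k,z_{k+1})=\int_0^{z_k}P_k(s,z_{k+1})\,ds,\\
P_{k+1}(z_{k+1},z_{k+2})=-\partial_2W_k\big(\phi_{k+1}(z_{k+1},z_{k+2}),z_{k+1}\big).
\end{gather*}
By induction, $\partial_1\partial_2W_k=\partial_2P_k<0$ for $k<m$. Set
\[
\mathcal L=\int_{y^*(x)}^y g(x,s)\,ds+\sum_{k=0}^mW_k .
\]
For $1\le k\le m$,
\[
\frac{\partial\mathcal L}{\partial z_k}=\partial_2W_{k-1}(z_{k-1},z_k)-\partial_2W_{k-1}(\phi_k,z_k).
\]
This has the sign opposite to $z_{k-1}-\phi_k$, and hence opposite to $f_k$. Also
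\[
\frac{\partial\mathcal L}{\partial x}\dot x+\frac{\partial\mathcal L}{\partial y}\dot y
=g(x,y)\int_{y^*(x)}^y\big(g_x(x,s)+F_y(x,s,z_1)\big)\,ds .
\]
The integrand is negative and $g$ has the sign of $y-y^*$. Thus $\dot{\mathcal L}\le0$, with equality only where $g$ and all the $f_k$ vanish. On a solution which stays in this set, $x$, the $z_k$ and $y=y^*(x)$ are constant. LaSalle's principle completes the proof.
\end{proof}

\begin{lem}\label{necessary}
If $G$ admits a stable periodic orbit, it satisfies Condition~(O). If it admits a flip orbit, it satisfies Condition~(U).
\end{lem}
\begin{proof}
Let $\gamma$ be a stable periodic orbit of period $T$. Its monodromy matrix is block triangular, with one diagonal block for each component. Call a component a source if $\gamma$ is nonconstant on it, but constant on all other components with a path to it. Each source contributes a multiplier $1$. So there is exactly one source $K_0$, and every other component on which $\gamma$ is nonconstant lies downstream of it. With its constant inputs, $K_0$ has a stable periodic orbit. By Theorem~\ref{tame}, it is not quiet.

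Suppose now that $\gamma$ is a flip orbit with dominant multiplier $\mu<0$, and that Condition~(U) fails. Then $K_0$ is a ring. Let $K$ be the component which contributes $\mu$.

If $K$ has no negative cycle, then $K\ne K_0$ and its block is nonnegative after switching. The spectral radius $|\mu|$ of the block is then an eigenvalue, which is impossible.

If $K\ne K_0$ has a negative cycle, then it is not downstream of $K_0$. Its block is therefore $e^{TA}$ for a real matrix $A$. Negative eigenvalues of such a matrix have even multiplicity, which is again impossible.

Finally let $K=K_0$. If $K$ has two vertices, then $\mu>0$ by Liouville's formula. Otherwise, in the coordinates used above, the second additive compound of the Jacobian has nonnegative off-diagonal entries \cite{WM}. So the second exterior power of the block is a nonnegative matrix. Its only eigenvalue of largest modulus is $1\cdot\mu<0$, a contradiction.
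\end{proof}

\section{Perturbing a periodic orbit}

Let $\gamma$ be any periodic orbit of an admissible field $f$, with minimal period $T$. Let $M(t,s)$ be the transition matrix of the variational equation, and put $M=M(T,0)$.

{\bf Agreement and separation.} A time $t$ is {\bf regular} if no $\dot\gamma_i(t)$ vanishes. At such a time we describe a tangent vector $v$ by the time shifts $\xi_i=v_i/\dot\gamma_i(t)$, so that the flow direction is $\one=(1,\ldots,1)$. An edge $(j,i)$ {\bf agrees} if it has the sign of $\dot\gamma_j(t)\dot\gamma_i(t)$, and {\bf disagrees} if it has the opposite sign. An unsigned edge does both. A pair $\{j,l\}$ is {\bf separated} if the plane curve $(\gamma_j,\gamma_l)$ passes through its position at time $t$ only once in each period.

{\bf Kicks.} Suppose that $(j,i)$ agrees, that $\{j,l\}$ is a separated pair, and that either $l=i$ or $(l,i)$ disagrees. For a smooth nondecreasing $\psi$, the time-one map of
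\[
\dot\xi_i=\psi(\xi_j-\xi_l),\qquad\dot\xi_k=0\quad(k\ne i)
\]
is a {\bf kick} at time $t$. Two cases are important.
\begin{itemize}
\item If $l=i$ and $\psi(s)=Ls$ with $L\to\infty$, the kicks converge to the {\bf copy} which replaces $\xi_i$ by $\xi_j$.
\item If $l\ne i$, the kick is the {\bf gate} which adds $\psi(\xi_j-\xi_l)$ to $\xi_i$.
\end{itemize}
Given kicks $K_1,\ldots,K_N$ at times $0\le t_1\le\cdots\le t_N<T$, the map
\begin{equation}\label{attain}
M(T,t_N)\circ K_N\circ M(t_N,t_{N-1})\circ\cdots\circ K_1\circ M(t_1,0)
\end{equation}
acts on the quotient $\R^n/\R\dot\gamma(0)$. We call such maps, and their limits in $C^\infty$ on compact sets, {\bf attainable}. The functions $\psi$ may depend smoothly on the parameter $a$.

\begin{lem}\label{kick}
Let $c$ be a nonzero linear functional on the quotient. Suppose that some attainable family has the form $\xi\mapsto\Gamma(a,c\xi)$, where $c\Gamma=h$ on $[0,1]\times[-1,1]$. Then $G$ realises $h$.
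\end{lem}
\begin{proof}
We first approximate (\ref{attain}) on a compact set by return maps. We may assume that each $\psi$ is bounded. Shrink the domain to a box on which the strict inequalities defining admissibility hold uniformly.

Consider one kick, at time $t_k$. Let $\tau_j$ and $\tau_l$ be the local inverses of $\gamma_j$ and $\gamma_l$ near $t_k$. Let $\beta\ge0$ be a bump function of integral one, supported in a short interval just after $t_k$. The intervals for different kicks are taken disjoint and in the correct order. Let $\zeta\ge0$ be a cutoff function, supported near $t_k$ and equal to one near the support of $\beta$. Add to $f_i$ the term
\begin{equation}\label{pert}
\rho\,\beta(\tau_j)\,\zeta(\tau_l)\,\dot\gamma_i(\tau_j)\,\psi\Big(\frac{\tau_j-\tau_l}{\rho}\Big),
\qquad \tau_j=\tau_j(x_j),\quad\tau_l=\tau_l(x_l),
\end{equation}
extended by zero. It depends only on $x_j$ and $x_l$. Differentiating $\psi$ contributes a term with the weak sign of $\dot\gamma_i\dot\gamma_j$ to $\partial f_i/\partial x_j$, and a term with the weak sign of $-\dot\gamma_i\dot\gamma_l$ to $\partial f_i/\partial x_l$. Both are permitted, including when $l=i$. All other contributions are $O(\rho)$. Hence the perturbed field is admissible for small $\rho>0$.

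By separation, if the supports are short then (\ref{pert}) vanishes near $\gamma(t)$ unless $t$ is near $t_k$. Substitute $x=\gamma(t)+\rho v$. The equation for $v$ extends smoothly to $\rho=0$, where it reads
\[
\dot v=Df(\gamma(t))v+\sum_{\rm kicks}\beta(t)\,\dot\gamma_i(t)\,\psi\Big(\frac{v_j}{\dot\gamma_j(t)}-\frac{v_l}{\dot\gamma_l(t)}\Big)e_i .
\]
Take a section of diameter $O(\rho)$ in a transverse hyperplane through $\gamma(0)$. First returns to the section occur at time $T+O(\rho)$. As $\rho\to0$, the return map in the coordinate $v$ converges in every $C^r$ to the time-$T$ map of this equation on the quotient. As the supports of the functions $\beta$ shrink, that map converges in every $C^r$ to (\ref{attain}).

Finally take coordinates $u=c\xi$ and $w=\pi\xi/L$, where $\pi$ is a projection onto $\ker c$. The given family becomes $(u,w)\mapsto(h(a,u),\pi\Gamma(a,u)/L)$, which tends to $(h,0)$ as $L\to\infty$.
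\end{proof}

A {\bf copying tree} is a tree directed away from a root, whose edges agree and join separated pairs. For a set $D$ of vertices, $\one_D$ is its indicator vector and $\R^D$ is the space of vectors supported on it.

\begin{lem}\label{gate}
Suppose that, at some regular time, a set $D$ and its complement are each spanned by a copying tree. Let $i$ be the root of $D$. Suppose that there are $j\notin D$ and $l\in D\setminus\{i\}$ such that $(j,i)$ agrees, $(l,i)$ disagrees and $\{j,l\}$ is separated. Suppose also that the complement of $D$ is $\{j\}$, or that no edge leaves $D$. Then $G$ is universal.
\end{lem}
\begin{proof}
Call the time $0$ and work modulo $\one$. Copying along both trees sends $\xi$ to $u\one_D$, where $u=c\xi$ is $\xi_i$ minus the shift at the other root.

A gate, followed by copying through $D$, sends $u\one_D$ to $(u+\psi(-u))\one_D$. So we can apply to $u$ any smooth function with derivative at most $1$. On a compact interval, every smooth function $k$ is the composition of two such functions, namely $u\mapsto-Lu$ and $u\mapsto k(-u/L)$ with $L$ large. Thus we can obtain $k(a,c\xi)\one_D$ for any smooth $k$.

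A further gate with $\psi(s)=s$ sets $\xi_i=0$, and copying then sets to zero any subtree $D'$ containing $i$. Hence $\xi\mapsto k(a,c\xi)Mb$ is attainable for $b=\one_D$ and for each $b=\one_{D\setminus D'}$. These vectors $b$ span $\R^D$. Under either hypothesis, $M$ maps the image of $\R^D$ in the quotient onto itself. As $c$ does not vanish on $\R^D$, one of them has $cMb\neq0$. Take $k=h/(cMb)$ and apply Lemma~\ref{kick}.
\end{proof}

\section{Ten universal graphs}\label{secbase}

In the following list, vertices are damped unless stated otherwise. We first name two small rings: $R_2$ is $y\to x\dashv y$ with one of its vertices free, and $R_3$ is $y\to p\to q\dashv y$.
\[
\begin{array}{lll}
B_1:& y\to x\dashv y,& y\to z\to y\\
B_2:& y\to x\dashv y,& y\to z\dashv y\\
B_3:& y\to x\dashv y,& x\to z\dashv y\\
B_4:& y\to x\dashv y,& x\to z\to y,\quad\text{with $x$ or $y$ free}\\
B_5:& y\to x\dashv y,& x\to p\to q\to y\\
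B_6:& y\to x\dashv y,& x\to z_1\to y,\quad x\to z_2\to y\\
B_7:& y\to p\to q\dashv y,& q\to z\to y\\
B_8:& y\to p\to q\to y,& q\to z\dashv y\\
B_9:& y\to p\to q\rightsquigarrow y\\
B_{10}:& y\to x\dashv y,& s\to y,\quad\text{with $s$ in a disjoint copy of $R_2$ or $R_3$.}
\end{array}
\]
Lemma~\ref{gate} will always be applied with $i=y$.

\subsection{Sinusoidal orbits}

If $u$ is a sinusoid of frequency one and $u_\theta(t)=u(t-\theta)$ with $0<\theta<\pi/2$, then
\begin{equation}\label{delay}
\dot u_\theta=(u-u_\theta\cos\theta)/\sin\theta .
\end{equation}
So a damped vertex can produce any such delay of its input. Two linearly independent sinusoids form a separated pair at all times. If a linear equation involves two independent sinusoids, we can add a small multiple of any third and compensate by small changes in the other two coefficients. We call this adding a weak edge. It preserves the orbit and the existing signs.

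\begin{lem}\label{linear}
$R_2$ and $R_3$ realise $h=0$. The graphs $B_1$, $B_3$, $B_4$, $B_7$, $B_8$, $B_9$ and $B_{10}$ are universal.
\end{lem}
\begin{proof}
\emph{The rings.} For $R_2$, take $\dot x=y-dx$, $\dot y=-x+dy$, with $d=1/2$ or $d=-1/2$ according as $y$ or $x$ is free. Rescale time so that the frequency is one. For $R_3$, take
\[
y=\cos t,\qquad p=\cos(t-\pi/3),\qquad q=\cos(t-2\pi/3).
\]
As $y$ is $-q$ delayed by $\pi/3$, (\ref{delay}) gives an admissible linear system. In each case there is a time when all velocities have the same sign. The positive edges then form a spanning copying tree, so the zero map is attainable.

\emph{$B_1$.} Let $y=\cos t$, and let $x$ and $z$ be its delays by $\pi/3$ and $\pi/6$. Then $\dot y=-\sqrt3\,y-2\sqrt3\,x+4z$. All velocities are negative for $\pi/3<t<\pi$. Apply Lemma~\ref{gate} with $D=\{y,x\}$, $j=z$, $l=x$.

\emph{$B_3$.} Use the orbit of $R_3$, with $x=p$ and $z=q$, and add a weak edge $x\dashv y$. For $\pi/3<t<2\pi/3$ we have $\dot x,\dot y<0<\dot z$. Use the same $D,j,l$.

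\emph{$B_4$.} Use the orbit of $R_2$. Let $z$ be a small delay of $x$, and add a weak edge $z\to y$. There is a time when all velocities are positive. Use the same $D,j,l$.

\emph{$B_{10}$.} Use the orbit of the ring, at a time when all its velocities have the same sign. Let $y$ be a small delay of $s$, let $x$ be a small delay of $y$, and add a weak edge $x\dashv y$. Take $D=\{y,x\}$, $j=s$, $l=x$. No edge leaves $D$.

\emph{$B_7$.} Use the orbit of $R_3$, let $z=\cos(t-5\pi/6)$, and add a weak edge $z\to y$. All velocities are negative for $5\pi/6<t<\pi$. Take $D=\{y,p,q\}$, $j=z$, $l=q$.

\emph{$B_8$.} Use the same four sinusoids and the same time. Now regard $y$ as $-z$ delayed by $\pi/6$, and add a weak edge $q\to y$. The positive edges agree and $z\dashv y$ disagrees. List the shifts in the order $y,p,q,z$, and put $b_0=(1,0,1,1)$. Copying $q$ to $y$ and $z$ sends $\xi$ to $ub_0$ modulo $\one$, where $u=c\xi=\xi_q-\xi_p$. Next copy $p$ to $q$, apply the gate at $y$, copy $y$ to $p$, and copy $q$ to $y$ and $z$. With $u'=u+\psi(-u)$, this gives
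\[
(u,0,u,u)\mapsto(u,0,0,u)\mapsto(u',0,0,u)\mapsto(u',u',0,u)\mapsto(0,u',0,0)\equiv-u'b_0 .
\]
So we can apply to $u$ any smooth function with derivative at least $-1$. Composing two of these gives any smooth function on a compact interval. Further copies turn $b_0$ into $(1,0,0,1)$ and then into $(0,0,0,1)$. These three vectors span the quotient, so one of them, $b$, has $cMb\ne0$. Lemma~\ref{kick} applies as before.

\emph{$B_9$.} Use the orbit of $R_3$, and move the time origin to a point where all velocities are negative. All three edges agree there. Modulo $\one$, a single copy sends $\xi$ to $(\xi_y-\xi_p)e_y$ or to $(\xi_q-\xi_y)e_q$. Further copies send $e_y\mapsto-e_q$, $e_q\mapsto-e_p$ and $e_p\mapsto-e_y$. So we can obtain maps $\xi\mapsto(c\xi)b$ in which $c$ is either of two independent functionals and $b$ is, up to sign, any coordinate vector.

Let $t_*\in(0,T)$ be a time when $\dot q=0$. Then $\dot y$ and $\dot p$ are nonzero at $t_*$. At nearby times the unsigned edge agrees, and the kicks with $j=q$ and $l=i=y$ include the time-one maps of
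\[
\dot v_y=\Psi\big(v_q-(\dot q/\dot y)\,v_y\big)
\]
for all $\Psi$ with $\dot q\,\dot y\,\Psi'\ge0$. As the time tends to $t_*$, these converge to the shear $v\mapsto v+\Psi(v_q)e_y$. The two sides of $t_*$ give increasing and decreasing $\Psi$. Using both, we obtain the shear with any smooth $\Psi$ on a compact set.

Choose $c$ with $\lambda_1=cM(T,t_*)e_y\ne0$, and choose $b$ with $\lambda_2=(M(t_*,0)b)_q\neq0$. The resulting attainable map depends only on $u=c\xi$, and its $c$-component is $u\,cMb+\lambda_1\Psi(\lambda_2u)$. This is an arbitrary smooth function, so Lemma~\ref{kick} applies.
\end{proof}

\subsection{Orbits with no linear counterpart}

We say that a field is in {\bf feedback form} if it can be written
\begin{equation}\label{form}
\dot x=g(x,y),\qquad\dot y=F(x,y)+H(x,w),\qquad\dot w=R(x,w),
\end{equation}
where $w$ collects the remaining variables.

\begin{lem}\label{nonlinear}
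$B_2$, $B_5$ and $B_6$ are universal. For $B_5$ and $B_6$, the realising fields can be taken in feedback form.
\end{lem}
\begin{proof}
For $B_2$ and $B_5$ consider
\[
\dot x=y-\epsilon dx,\qquad\dot y=-x-\epsilon dy+\epsilon H(x,w),
\]
where the variables $w$ obey damped equations, given below, with decay rate $\delta>0$. For $\epsilon=0$ there is a solution $x=-\cos t$, $y=\sin t$, with an exponentially attracting periodic response $w(t)$. Put
\[
I=\int_0^{2\pi}H(x(t),w(t))\sin t\,dt .
\]
Starting from $(x,y)=(-1,0)$ and $w(0)$, one revolution changes $(x^2+y^2)/2$ by $\epsilon(I-2\pi d)+O(\epsilon^2)$. Divide this by $\epsilon$, and apply the implicit function theorem with $d$ and the initial value of $w$ as unknowns. We obtain a nearby periodic orbit, with $d=I/2\pi+O(\epsilon)$. If $I>0$, then $x$ and $y$ are damped. We check this, and the other open conditions needed, in the limit $\delta\to0$. We then fix $\delta$ small and $\epsilon$ smaller. The fields below are admissible on a bounded box with $|x|,|y|<2$.

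\emph{$B_2$.} Take $H=-(2+x)z$ and $\dot z=y-y^2/4+1/8-\delta z$. In the limit,
\[
z=-\cos t+\tfrac1{16}\sin2t,\qquad I=\pi/32 .
\]
For $t$ slightly larger than $\pi$ we have $\dot x,\dot y<0<\dot z$ and $z(t)\neq z(-t)$. The last inequality says that $\{z,x\}$ is separated. Apply Lemma~\ref{gate} with $D=\{y,x\}$, $j=z$, $l=x$.

\emph{$B_5$.} Take $\dot p=x-x^2/4+1/8-\delta p$. In the limit, $p=-\sin t-\frac1{16}\sin2t$. This function is odd, has its minimum at some $t_1\in(0,\pi/2)$, and increases on $[t_1,2\pi-t_1]$. Choose $t_0\in(t_1,\pi/2)$ and $\theta$ with $p(t_1)<\theta<p(t_0)<0$. Choose a smooth $k$ with $k'>0$ and $k(\theta)=0$ such that $k(p(t))$ has mean zero. This is possible because $p$ takes values on both sides of $\theta$. Take $\dot q=k(p)-\delta q$. In the limit, $q$ is a primitive of $k(p(t))$, and the constant of integration will not matter.

Since $\dot q(0)=k(0)>0$, we have $q(t)>q(-t)$ for small $t>0$. So with $H=\chi(x)q$, where $\chi>0$ is concentrated near $x=-1$,
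\[
I=\int_0^\pi\chi(-\cos t)\,\big(q(t)-q(-t)\big)\sin t\,dt>0 .
\]
All four velocities are positive at $t_0$. Moreover $p(t_0)\ne p(-t_0)$, and $q(t_0)\ne q(-t_0)$ because $q$ increases on $[t_0,2\pi-t_0]$. So $\{x,y\}$, $\{x,p\}$ and $\{x,q\}$ are separated. Apply Lemma~\ref{gate} with $D=\{y,x,p\}$, $j=q$, $l=x$.

\emph{$B_6$.} Lemma~\ref{B6} in the appendix gives a field in feedback form to which Lemma~\ref{gate} applies, with $D=\{y,x,z_2\}$, $j=z_1$, $l=x$.

For $B_5$ and $B_6$, the only kicks applied to $y$ are gates, for which (\ref{pert}) depends only on $x$ and $w$. The copies change only $g$ and $R$. So the form (\ref{form}) is preserved.
\end{proof}

\section{Graph-theoretic results}\label{secgraph}

To {\bf split} a vertex $v$, add a damped vertex $v'$ and an edge $v\to v'$, and let some of the edges which started at $v$ start at $v'$ instead. This includes subdividing an edge.

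Suppose that $G$ contains $y\to x\dashv y$ and is realised by fields in feedback form. To {\bf insert} a vertex, add a damped vertex $z$ and edges $x\to z\to y$. The edges from $x$ to the variables $w$ now start at $z$, and the edges from the variables $w$ to $y$ now end at $z$.

\begin{lem}\label{inherit}
The property of realising $h$ is preserved by switching, adding a vertex, adding an edge, making a vertex free, and splitting. The property of realising $h$ in feedback form is preserved by insertion.
\end{lem}
\begin{proof}
We may restrict to a box with compact closure in the original domain. Switching and making a vertex free are trivial. For a new edge, add a small linear term. For a new vertex, add the equation $\dot\omega=-L\omega$ with $L$ large, and use the section $\Sigma\times[-1,1]$.

For splitting, add the equation $\tau\dot x_{v'}=x_v-x_{v'}$, and use $x_{v'}$ in place of $x_v$ along the moved edges. Put $\omega=(x_{v'}-x_v)/\eta'$. For small $\eta'$, the section $\Sigma\times\{|\omega|\le1\}$ is transverse. The critical manifold $\omega=0$ is normally attracting and carries the original system. By Fenichel's theorem \cite{fenichel}, the slow manifold and its stable fibres depend $C^r$-smoothly on $\tau\ge0$. So as $\tau\to0$ the flow converges in $C^r$, for times in compact subsets of $(0,\infty)$, to the original flow on $\omega=0$. Hence the return maps converge in $C^r$ to $(P_a,0)$.

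For insertion, replace (\ref{form}) by
\[
\dot x=g(x,y),\quad\dot y=F(x,y)+\frac{z-x}{\eta},\quad\tau\dot z=x+\eta H(x,w)-z,\quad\dot w=R(z,w).
\]
For small $\eta$ this is admissible for the new graph, and it is again in feedback form. As $\tau\to0$ the previous argument applies, with $\omega=(z-x-\eta H)/\eta'$. The limiting system is (\ref{form}) with $R(x,w)$ replaced by $R(x+\eta H,w)$, and this tends to (\ref{form}) as $\eta\to0$.
\end{proof}

Say that a graph {\bf contains} $B_k$ if it is obtained from $B_k$ by these operations, with any insertions made first and only for $k=5,6$. Such a graph is universal.

\begin{lem}\label{cases}
A strongly connected graph which is neither quiet nor a ring contains one of $B_1,\ldots,B_9$.
\end{lem}
\begin{proof}
Suppose that the graph contains none of them. It has a negative cycle, since it is not quiet.

An {\bf ear} of a negative cycle $C$ is a directed path $E$ from a vertex $v$ of $C$ to a vertex $u$ of $C$, which uses no edge and no other vertex of $C$. We allow $u=v$, in which case $E$ is a cycle and is called closed. Let $P$ be the path in $C$ from $u$ to $v$, trivial if $u=v$. Let $Q$ be the rest of $C$, and let $C'$ be the cycle formed by $P$ and $E$.

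If both $E$ and $Q$ have interior vertices, then $C\cup E$ is obtained from $B_1$ or $B_2$, according to the sign of $C'$. To see this, split $y$ to produce $P$, subdivide and switch. So this does not occur. In particular, no negative cycle has a closed ear.

Now let $C$ be a longest negative cycle.

\emph{Case 1: $C$ has length at least $3$.} The remaining possibilities for an ear are as follows.
\begin{itemize}
\item $E$ has interior vertices and $Q$ is one edge. Then $C'$ is longer than $C$, hence positive, and we have $B_7$.
\item $E$ and $Q$ are both single edges. They form an unsigned edge, and we have $B_9$.
\item $E$ is one edge and $Q$ has interior vertices. If $C'$ is negative, we have $B_3$. If $C'$ is positive and $P$ has at least two edges, we have $B_8$.
\end{itemize}
So every ear is the reverse of an edge of $C$, with the same sign. By strong connectivity, $C$ passes through every vertex. The graph is a ring, a contradiction.

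\emph{Case 2: $C$ has length $2$.} Every longer cycle is positive, and so uses no unsigned edge. Let $x,y$ be the vertices of $C$, and let $W$ be the set of other vertices. If $W$ is empty, the graph is quiet or a ring. So there is an ear through $W$, and we may suppose that it runs from $x$ to $y$. After switching, $(y,x)$ is positive and $(x,y)$ is negative or unsigned.

Both $x$ and $y$ are damped, as otherwise we have $B_4$. No ear has two or more interior vertices, as otherwise we have $B_5$. So our ear is $x\to z_1\to y$, after switching. A second ear from $x$ to $y$ through $W$ would give $B_6$. An ear from $y$ to $x$ through $z_1$ would give a closed ear at $x$. An ear from $y$ to $x$ through another vertex would combine with $x\to z_1\to y$ to give a 4-cycle with the sign of $C$, which is impossible. Every edge between $C$ and $W$ lies on an ear. So the only such edges are $x\to z_1$ and $z_1\to y$, and it follows that $W$ is strongly connected.

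Suppose inductively that we have found $z_1,\ldots,z_k$, with consecutive vertices joined only by positive 2-cycles, such that $W_k=W\setminus\{z_1,\ldots,z_{k-1}\}$ is strongly connected and is joined to the rest of the graph only at $z_k$. If $W_k=\{z_k\}$, the graph is a damped oscillator, a contradiction. Otherwise consider the cycles in $W_k$ through $z_k$.

Each of them is positive. Indeed, a negative one would have a closed ear, namely the triangle $z_1\to y\to x\to z_1$ if $k=1$, and the 2-cycle through $z_{k-1}$ if $k>1$. A cycle of length at least $3$ gives $B_5$ with $k$ insertions. Two different 2-cycles give $B_6$ with $k$ insertions. So there is just one cycle, a positive 2-cycle through a new vertex $z_{k+1}$. Every edge of $W_k$ at $z_k$ lies on a cycle, so there are no other such edges. The inductive hypothesis therefore holds for $k+1$. As the graph is finite, we reach a contradiction.
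\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Every ring is obtained from $R_2$ or $R_3$ by the operations in Lemma~\ref{inherit}, and so realises $h=0$. Every component which is neither quiet nor a ring is universal, by Lemmas~\ref{linear}, \ref{nonlinear}, \ref{inherit} and~\ref{cases}. Both properties pass from a component to $G$ by Lemma~\ref{inherit}. Thus Condition~(O) implies the existence of a stable periodic orbit.

Suppose that a ring component has a path to a negative cycle in another component. A shortest such path, together with that cycle and the spanning negative cycle of the ring, is obtained from $B_{10}$ by subdividing, switching and making vertices free. So Condition~(U) implies universality in all cases. Universality gives a flip orbit, and Lemma~\ref{necessary} supplies the remaining implications.
\end{proof}

\section{Examples}

\subsection{A sign stable chain}

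In $B_2$, every admissible Jacobian is diagonally similar to the sum of a negative diagonal matrix and a skew-symmetric matrix. So it is Hurwitz: the pattern is sign stable in the sense of \cite{QR}. By Lemma~\ref{extend} the fields can be taken on all of $\R^3$, with all solutions bounded and a unique, locally stable equilibrium. Nevertheless $B_2$ is universal. Hurwitz fields on $\R^3$ with periodic orbits were recently found in \cite{CR}. Our example shows that even sign stability does not exclude such behaviour.

\subsection{The boundary of the quiet family}

The graph $y\to x\dashv y$, $x\to z\to y$, with $x$ and $y$ damped, has both positive and negative feedback. Yet all of its bounded solutions approach the set of equilibria, even if $z$ is free or carries a tail of any length. Making $x$ or $y$ free, subdividing $x\to z$, or duplicating $z$ gives the universal graphs $B_4$, $B_5$ and $B_6$.

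Linear analysis cannot detect the last two changes. For $B_5$ and $B_6$ the characteristic equation is
\[
(\lambda+d_1)(\lambda+d_2)+k-\Theta(\lambda)=0,
\]
where $\Theta$ is respectively $b/((\lambda+d_3)(\lambda+d_4))$ or $b_3/(\lambda+d_3)+b_4/(\lambda+d_4)$, and all constants are positive. For $\lambda=i\omega$ with $\omega>0$, the left side has positive imaginary part. So neither graph admits a Hopf bifurcation.

\section{Discussion and Conclusions}

Whether an interaction graph with prescribed degradation can oscillate stably, or period double, is decided by Conditions~(O) and~(U). Checking them involves finding the components, testing each for a negative cycle by propagating signs, recognising two explicit shapes, and one reachability search. Each step takes linear time.

The results have limits. They concern all smooth rate functions with the given signs, and the attractors constructed may be small. A particular kinetics may allow less. For graphs which are not strongly connected and fail Condition~(U), we have excluded flip orbits, but have not described all attractors. For example, two independent rings can force a third component quasiperiodically.

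Finally, the interaction graph forgets that several species may share one reaction rate, and it forgets stoichiometry. The negative conclusions of Theorem~\ref{main} apply to any interaction network with the given graph, but a finer DSR graph may rule out more. Finding the analogues of Conditions~(O) and~(U) for arbitrary DSR graphs remains open.

\appendix

\section{A periodic orbit for $B_6$}

\begin{lem}\label{B6}
There is an admissible field for $B_6$, in feedback form, with a periodic orbit and a time at which all four velocities are positive and the pairs $\{x,y\}$, $\{x,z_1\}$ and $\{x,z_2\}$ are separated.
\end{lem}

\begin{proof}
We keep a damped mechanical oscillator going by one short push in each period, and arrange that the push is a monotone function of $x$, $z_1$ and $z_2$.

\emph{Step 1: the potential.} Consider a particle in $[-1,1]$, with reflecting walls and potential $V_0(x)=e^x-x$. At energy $E>e-1$, its time density is proportional to $(E-V_0)^{-1/2}$. Since $V_0(x)>V_0(-x)$ for $x>0$, the fraction of time spent in $x>0$ exceeds $1/2$ at $E_0=2$. This fraction tends to $1/2$ as $E\to\infty$. So we can choose $E_1>E_0$, a level $\bar x$ just above $-1$, and a level $s$ just below $0$, with the following property. The fraction of time spent in $x>s$ is smaller during an excursion above $\bar x$ at energy $E_1$ than over a whole period at energy $E_0$.

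The same holds, without walls, for $V=V_0+x^{2N}$ with $N$ large. Indeed the time densities converge in $L^1$, because concavity of $E-V$ controls them near the turning points. Note that $V''>0$ and $V'(0)=0$.

Let $g_2$ be a bounded smooth approximation to the indicator function of $x>s$, with $g_2'>0$, shifted to have mean zero at energy $E_0$. Then $g_2(\bar x)<0$, and $g_2(x(t))$ has negative integral over the excursion above $\bar x$ at energy $E_1$. Fix $x_*\in(s,0)$. We may assume that $g_2(x_*)>0$.

\emph{Step 2: an orbit with an impulse.} Let $(\bar x,y_0)$, with $y_0>0$, have energy $E_0$. Follow
\begin{equation}\label{damped}
\ddot x=-V'(x)-\nu\dot x
\end{equation}
backwards from $(x,\dot x)=(\bar x,y_0)$, until the first upward crossing of $\bar x$ with energy at least $E_1$. Parametrise this arc by $[0,T]$ and extend it periodically, so that $\dot x$ jumps upwards at $t=0$. As $\nu\to0$ we have $T\to\infty$. On bounded time intervals, $x(t)$ tends to the undamped solution of energy $E_0$ for $t<0$, and to that of energy $E_1$ for $t>0$. Let $t_1<t_2$ be the first two positive times at which $x=\bar x$.

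Let $z_2$ be the periodic solution of $\dot z_2=\delta(g_2(x)-z_2)$. In the limit $\nu\to0$, the mean zero condition gives $z_2=O(\delta)$ on $[0,t_2]$, and so
\[
z_2(t_1)-z_2(0)=\delta\int_0^{t_1}g_2(x)\,dt+O(\delta^2).
\]
Fixing $\delta$ small and then $\nu$ small, we obtain:
\begin{itemize}
\item[(a)] $\dot z_2<0$ at $t=0$ and on $[t_1,t_2]$, and $z_2(t_1)<z_2(0)$.
\item[(b)] At the time $t_0\in(0,t_1)$ when $x$ first reaches $x_*$, each of $\dot x$, $\ddot x$ and $\dot z_2$ is positive.
\end{itemize}
Energy decreases on $(0,T)$. So the minimum of $x$ in $(t_1,t_2)$ is below all values taken in the rest of the period. Choose a smooth nondecreasing $g_1$ which vanishes at all those values and is negative at the minimum. The periodic solution of $\dot z_1=g_1(x)-z_1$ is negative, and so:
\begin{itemize}
\item[(c)] $\dot z_1>0$ on $[t_2-T,t_1]$.
\end{itemize}
This remains true after adding a small positive multiple of $x$ to $g_1$, so we may assume that $g_1'>0$.

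\emph{Step 3: the push as a feedback.} Choose $\eta>0$ so small that $\dot z_2<0$ on $[-\eta,\eta]$, and $z_2<z_2(0)$ on $[t_1-\eta,t_2]$. Choose a smooth nonincreasing $\chi\geq0$ which equals one near $\bar x$ and vanishes near all values taken by $x$ on $[\eta,t_1-\eta]$.

Replace the impulse by a force $\sigma(t)=\alpha(t)\beta(t)$ supported on $[0,\kappa]$, where $\kappa\ll\eta$. Here $\alpha,\beta\ge0$ are smooth, $\alpha$ is nondecreasing and positive exactly for $t>0$, and $\beta$ is nonincreasing and positive exactly for $t<\kappa$. The forced solution from $(\bar x,y_0)$ arrives at $(\bar x,y_0+\int\sigma)+O(\kappa)$. Near its starting point, the arc of Step 2 is a graph over $x$. So the intermediate value theorem gives a scaling of $\alpha$ for which the forced solution lands on this arc. We obtain a smooth periodic $x(t)$. Recompute $z_1$ and $z_2$ from it. For small $\kappa$, all the strict inequalities above persist.

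Let $\tau_1$ and $\tau_2$ be smooth functions on $\R$, respectively increasing and decreasing, with $\tau_k(z_k(t))=t$ on $[-\eta,\eta]$. Put
\[
\Phi(x,z_1,z_2)=\chi(x)\,\alpha(\tau_1(z_1))\,\beta(\tau_2(z_2)).
\]
This is nonincreasing in $x$ and nondecreasing in $z_1$ and $z_2$. Along the orbit it equals $\sigma$ on $[0,\kappa]$, and it vanishes for the rest of the period. Indeed, the factor $\alpha$ vanishes on $[t_2-T,0]$ by (c). The factor $\beta$ vanishes on $[\kappa,\eta]$ and on $[t_1-\eta,t_2]$, where $z_2\le z_2(\kappa)$. The factor $\chi$ vanishes on $[\eta,t_1-\eta]$. So we have a periodic orbit of
\[
\dot x=y,\quad\dot y=-V'(x)-\nu y+\Phi,\quad\dot z_1=g_1(x)-z_1,\quad\dot z_2=\delta(g_2(x)-z_2).
\]

\emph{Step 4: strict signs.} Fix a large bounded box around the orbit. The curve $(x,y)$ is an embedded arc for $t\in[\kappa,T]$, because energy strictly decreases there. So it is also embedded on $[\kappa-\kappa',T+\kappa']$ for small $\kappa'>0$. Choose a smooth function $S(x,y)$ which equals $z_1+z_2$ along this longer arc, and add $\epsilon(z_1+z_2-S(x,y))$ to the equation for $y$.

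To preserve the orbit we must alter $\sigma$ on $[\kappa',\kappa-\kappa']$. For small $\epsilon$, this multiplies $\sigma$ by a smooth positive function. Such a function is the product of a nondecreasing and a nonincreasing positive function, and these can be absorbed into $\alpha$ and $\beta$. For small $\epsilon>0$, the equation for $y$ is now strictly decreasing in $x$ and $y$, and strictly increasing in $z_1$ and $z_2$.

Finally, replace the variable $y$ by $y+dx$, with $d>0$ small. This makes $x$ damped and preserves the other signs. The field is admissible and in feedback form. By (b) and (c), all velocities are positive at $t_0$.

\emph{Step 5: separation.} We may move $x_*$ slightly, and so assume that it is a regular value of $x(t)$. The finitely many crossings of this level obey (\ref{damped}) and have different energies, so they have different values of $\dot x$. Thus $\{x,y\}$ is separated at $t_0$. Suppose that another crossing has the same value of $z_k$ as the crossing at $t_0$. Then it has the same nonzero value of $\dot z_k$, and hence a different value of $dz_k/dx$. Such coincidences are isolated, and a further small change of $x_*$ removes them.
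\end{proof}

\begin{thebibliography}{99}
\bibitem{BC} M. Banaji and G. Craciun. Graph-theoretic approaches to injectivity and multiple equilibria in systems of interacting elements. \emph{Commun. Math. Sci.} 7 (2009), 867--900.
\bibitem{gouze} J.-L. Gouz\'e. Positive and negative circuits in dynamical systems. \emph{J. Biol. Syst.} 6 (1998), 11--15.
\bibitem{soule} C. Soul\'e. Graphic requirements for multistationarity. \emph{ComPlexUs} 1 (2003), 123--133.
\bibitem{thomas81} R. Thomas. On the relation between the logical structure of systems and their ability to generate multiple steady states or sustained oscillations. \emph{Springer Ser. Synergetics} 9 (1981), 180--193.
\bibitem{hirsch} M. W. Hirsch. Systems of differential equations that are competitive or cooperative II: convergence almost everywhere. \emph{SIAM J. Math. Anal.} 16 (1985), 423--439.
\bibitem{snoussi} E. H. Snoussi. Necessary conditions for multistationarity and stable periodicity. \emph{J. Biol. Syst.} 6 (1998), 3--9.
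\bibitem{AHS} D. Angeli, M. W. Hirsch and E. D. Sontag. Attractors in coherent systems of differential equations. \emph{J. Differential Equations} 246 (2009), 3058--3076.
\bibitem{MPS} J. Mallet-Paret and H. L. Smith. The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems. \emph{J. Dynam. Differential Equations} 2 (1990), 367--421.
\bibitem{elkhader} A. S. Elkhader. A result on a feedback system of ordinary differential equations. \emph{J. Dynam. Differential Equations} 4 (1992), 399--418.
\bibitem{WM} E. Weiss and M. Margaliot. A generalization of linear positive systems with applications to nonlinear systems: invariant sets and the Poincar\'e--Bendixson property. \emph{Automatica} 123 (2021), 109358. Numbering as in arXiv:1902.01630.
\bibitem{HTW} S. Hastings, J. Tyson and D. Webster. Existence of periodic solutions for negative feedback cellular control systems. \emph{J. Differential Equations} 25 (1977), 39--64.
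\bibitem{smale} S. Smale. On the differential equations of species in competition. \emph{J. Math. Biol.} 3 (1976), 5--7.
\bibitem{gedeon} T. Gedeon. Cyclic feedback systems. \emph{Mem. Amer. Math. Soc.} 134 (1998), no. 637.
\bibitem{FG} B. Fiedler and T. Gedeon. A Lyapunov function for tridiagonal competitive-cooperative systems. \emph{SIAM J. Math. Anal.} 30 (1999), 469--478.
\bibitem{turaev} D. Turaev. Polynomial approximations of symplectic dynamics and richness of chaos in non-hyperbolic area-preserving maps. \emph{Nonlinearity} 16 (2003), 123--135.
\bibitem{WY} Q. Wang and L.-S. Young. Strange attractors in periodically-kicked limit cycles and Hopf bifurcations. \emph{Comm. Math. Phys.} 240 (2003), 509--529.
\bibitem{inherit} M. Banaji. Inheritance of oscillation in chemical reaction networks. \emph{Appl. Math. Comput.} 325 (2018), 191--209.
\bibitem{elowitz} M. B. Elowitz and S. Leibler. A synthetic oscillatory network of transcriptional regulators. \emph{Nature} 403 (2000), 335--338.
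\bibitem{MV} L. Mora and M. Viana. Abundance of strange attractors. \emph{Acta Math.} 171 (1993), 1--71.
\bibitem{viana} M. Viana. Strange attractors in higher dimensions. \emph{Bol. Soc. Brasil. Mat.} 24 (1993), 13--62.
\bibitem{thomas99} R. Thomas. Deterministic chaos seen in terms of feedback circuits: analysis, synthesis, ``labyrinth chaos''. \emph{Internat. J. Bifur. Chaos} 9 (1999), 1889--1905.
\bibitem{fenichel} N. Fenichel. Geometric singular perturbation theory for ordinary differential equations. \emph{J. Differential Equations} 31 (1979), 53--98.
\bibitem{QR} J. Quirk and R. Ruppert. Qualitative economics and the stability of equilibrium. \emph{Rev. Econ. Stud.} 32 (1965), 311--326.
\bibitem{CR} \'A. Casta\~neda and S. Rebollo-Perdomo. A family of Hurwitz polynomial vector fields in $\R^3$ having non-constant periodic orbits. arXiv:2610.09176 (2026).
\end{thebibliography}

\medskip
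\noindent{\bf Correction to Corollary~\ref{star}.} The words ``it has a cycle of length at least $3$'' in its first assertion should read ``some component has at least three vertices''. This is the statement proved there, and $B_2$ shows that the two conditions differ. No other result depends on the corollary.

\end{document}
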